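\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qu}{\mathrm{qu}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\oP}{o_{\PP}}
\newcommand{\tV}{\tilde V}
\newcommand{\tX}{\tilde X}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The trichotomy for dynamic configuration models:\\
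general degrees and walks with backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dynamic configuration model a fraction $\alpha_n\to0$ of the edges is rewired at every step. Avena, G\"ulda\c{s}, van der Hofstad and den Hollander proved that the non-backtracking random walk on this graph has no cutoff, a one-sided cutoff or a two-sided cutoff, depending on $\alpha_n$. They left open the case of the simple random walk. We determine the mixing profile of both walks from a typical starting point, allowing vertices of degree two and imposing no bound on the maximal degree. Under mild non-degeneracy assumptions, the trichotomy holds if and only if the logarithms of the degrees satisfy a Lindeberg condition, as they do for power laws with finite mean. Otherwise the profile may have any number of jumps. We also find the profile conditionally on the whole evolution of the graph, and show that it does not depend on $\alpha_n$.
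\end{abstract}

\section{Introduction}

\subsection{Background}

On a static random graph with prescribed degrees, a random walk typically mixes abruptly, at the time when its entropy reaches the logarithm of the size of the graph. This was proved by Lubetzky and Sly \cite{LS} for regular graphs. Ben-Hamou and Salez \cite{BHS} treated the non-backtracking walk for degrees between $3$ and $n^{o(1)}$. Berestycki, Lubetzky, Peres and Sly \cite{BLPS} treated both walks. For the simple walk they assume a bounded second moment and a maximal degree of at most $\exp[(\log n)^{1/2-\vep}]$; see \cite{BLP} for worst-case starting points. Recently Sly and Yang \cite{SY} proved cutoff for preferential attachment graphs, which have hubs of polynomial degree.

Avena, G\"ulda\c{s}, van der Hofstad and den Hollander \cite{AGHH1,AGHH2} let the graph evolve by rewiring a fraction $\alpha_n$ of its edges per step. For the non-backtracking walk they found a \emph{trichotomy}, governed by the limit of $\alpha_n(\log n)^2$. Two of its three regimes rely on \cite{BHS} and inherit the hypotheses made there. With Nagy \cite{AGHHN} they later related the dynamic profile to the static one for a large class of rewiring rules. The walk there is still non-backtracking, and the trichotomy still requires the hypotheses of \cite{BHS}. Caputo and Quattropani \cite{CQ} proved a trichotomy for bounded-degree digraphs that are regenerated completely at random times. To our recollection, the thesis \cite{G} also considers the simple walk under fast dynamics, for a more restricted class of degrees. We have not been able to check its exact statement, and we claim no priority for the shape of the profile in that regime.

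Three of the questions raised in \cite{AGHH2} are answered here: whether large degrees and degree two can be allowed, what happens when the walk may backtrack, and what happens when the evolution of the graph is frozen. Section~\ref{sec:model} defines the model, Section~\ref{sec:results} contains the results, and Section~\ref{sec:disc} comments on them.

Limits are taken as $n\to\infty$, and the index $n$ is usually dropped. We write whp for ``with probability tending to $1$'', and $\oP(a_n)$ for a random variable whose ratio to $a_n$ tends to $0$ in probability. Non-integer times are rounded down.

\subsection{Model}
\label{sec:model}

Let $V$ be a set of $n$ vertices. Vertex $v$ carries a set $H(v)$ of $d(v)$ half-edges. Let $H$ be the set of all half-edges, $\ell=2m$ its size, $U_H$ the uniform law on $H$, and $v(y)$ the vertex carrying $y\in H$. A \emph{configuration} is a pairing of $H$, viewed as an involution, and its pairs are the edges.

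The \emph{graph process} starts from a uniform configuration $C_0=\eta$. At each time $s\ge1$, a uniform set of $k$ edges of $C_{s-1}$ is \emph{cut}. The set $R_s$ of their half-edges is paired again uniformly, which gives $C_s$. Put $\alpha=k/m$ and $R_{\le s}=R_1\cup\dots\cup R_s$. The static model is the case $k=0$.

Let $x$ have law $U_H$, independently of the graph process, and put $V_0=v(x)$. At time $s\geq 1$ the walk moves from the half-edge $X_{s-1}$ to
\[
Y_s=C_s(X_{s-1}),\qquad V_s=v(Y_s),
\]
and then selects $X_s$. We consider two rules.
\begin{itemize}
\item \emph{Non-backtracking random walk} (NBRW): $X_0=x$, and $X_s$ is uniform on $H(V_s)\setminus\{Y_s\}$ for $s\ge1$.
\item \emph{Simple random walk} (SRW): $X_s$ is uniform on $H(V_s)$ for all $s\ge0$.
\end{itemize}
Let $\cF^\an=\sigma(\eta,x)$, and let $\cF^\qu$ be generated by $x$ and the whole graph process. The \emph{annealed} and \emph{quenched} distances to equilibrium are
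\begin{align*}
\cD^\an(t)&=\|\PP(X_t\in\cdot\mid\cF^\an)-U_H\|_\TV,\\
\cD^\qu(t)&=\|\PP(X_t\in\cdot\mid\cF^\qu)-U_H\|_\TV .
\end{align*}
For NBRW, $\cD^\an$ is the quantity $\cD_{\eta,x}$ of \cite{AGHH2}. For SRW, these are also the distances between the conditional law of $V_t$ and the stationary law $d(\cdot)/\ell$.

\subsection{The trichotomy and its range of validity}
\label{sec:results}

\subsubsection{Regularity conditions}

Let $D$ be the degree of the vertex carrying a uniform half-edge, and put
\[
\Lambda=\EE\log D,\qquad \delta=\EE[1-2/D]=1-2n/\ell .
\]

\begin{cond}[\bf Non-degeneracy]
\label{cond}
\mbox{}
\begin{itemize}
\item[\rm(D1)] $d(v)\ge2$ for all $v\in V$.
\item[\rm(D2)] $\liminf_{n\to\infty}\delta>0$.
\item[\rm(D3)] $\Lambda=o(\log\ell)$.
\end{itemize}
\end{cond}

Since $\delta\le\PP(D\ge3)\le3\delta$, (D2) says that a positive fraction of the half-edges belong to branching vertices. Condition (D3) says that the time scale $t_*$ below diverges. The dividing line for the trichotomy is the \emph{Lindeberg condition}
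\begin{equation}
\Var(\log D)=o(\Lambda\log\ell). \tag{L}\label{L}
\end{equation}
We have $\Lambda^2=o(\Lambda\log\ell)$ and, with $p_\vep=\PP(D\ge\ell^\vep)$,
\[
\vep^2p_\vep\log^2\ell\le\EE\log^2D\le\vep\Lambda\log\ell+p_\vep\log^2\ell .
\]
Hence \eqref{L} is equivalent to
\begin{equation}
\label{L2}
\PP(D\ge\ell^\vep)=o(\Lambda/\log\ell)\qquad\text{for every }\vep>0 .
\end{equation}

\subsubsection{Main theorems}

Each walk has a speed $\kappa$, an escape probability $\gamma$ and an entropy $h$, which may depend on $n$. For NBRW,
\[
\kappa=1,\qquad\gamma=1,\qquad h=\EE\log(D-1).
\]
For SRW, let $\GW$ be the augmented Galton--Watson tree in which all degrees, including that of the root $o$, are independent copies of $D$. Let $(\tV_s)$ be simple random walk on $\GW$ started at $o$, with $r$-step kernel $p_r$. Then
\[
\kappa=\delta,\qquad \gamma=\PP(\tV_s\ne o\ \ \forall s\ge1),\qquad
h=\lim_{r\to\infty}\tfrac1r\,\EE[-\log p_r(o,\tV_r)],
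\]
where the limit exists by subadditivity. For both walks $\gamma\ge\delta$ and $h=\Theta(\Lambda)$ (Lemma~\ref{lem:const}). The \emph{entropic time} is
\[
t_*=\frac{\log\ell}{h}.
\]

\begin{theorem}[\bf Trichotomy]
\label{thm:tri}
Assume Condition~\ref{cond}, $\alpha\to0$ and $\alpha t_*^2\to\beta\in[0,\infty]$. The following hold for NBRW and for SRW.
\begin{itemize}
\item[\rm(1)] If $\beta=\infty$, then for $c\ge0$,
\[
\cD^\an(c\alpha^{-1/2})=\e^{-\kappa c^2/2}+\oP(1).
\]
\item[\rm(2)] If $\beta\in(0,\infty)$ and \eqref{L} holds, then for $c\ge0$, $c\ne1$,
\[
\cD^\an(ct_*)=\e^{-\beta\kappa c^2/2}\,\one_{\{c<1\}}+\oP(1).
\]
\item[\rm(3)] If $\beta=0$ and \eqref{L} holds, then for $c\ge0$, $c\ne1$,
\[
\cD^\an(ct_*)=\one_{\{c<1\}}+\oP(1).
\]
\item[\rm(4)] If \eqref{L} holds, then for every $\beta$ and for $c\ge0$, $c\ne1$,
\[
\cD^\qu(ct_*)=\one_{\{c<1\}}+\oP(1).
\]
\end{itemize}
Conversely, if \eqref{L} fails, then the conclusion of each of {\rm(2)--(4)} fails for every $c\in(0,1)$.
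\end{theorem}

Theorem~\ref{thm:tri} is a consequence of a formula that does not need \eqref{L}. With $D_1,D_2,\dots$ independent copies of $D$, put
\begin{equation}
\label{St}
S_t=ht+\sum_{i\le\gamma t}(\log D_i-\Lambda),\qquad
\Phi(t,a)=\PP(S_t\le a\log\ell).
\end{equation}

\begin{theorem}[\bf Mixing profile]
\label{thm:prof}
Assume Condition~\ref{cond} and $\alpha\to0$. For NBRW and for SRW, for every sequence of times $t=t(n)$ and every $\vep\in(0,1)$, whp
\begin{align*}
\e^{-\kappa\alpha t^2/2}\,\Phi(t,1-\vep)-\vep&\le\cD^\an(t)\le\e^{-\kappa\alpha t^2/2}\,\Phi(t,1+\vep)+\vep,\\
\Phi(t,1-\vep)-\vep&\le\cD^\qu(t)\le\Phi(t,1+\vep)+\vep .
\end{align*}
\end{theorem}

Section~\ref{sec:dec} reduces both theorems to Proposition~\ref{prop}. Sections~\ref{sec:lift}--\ref{sec:smooth} provide the tools for its proof, which is given in Section~\ref{sec:proof}.

\subsection{Discussion}
\label{sec:disc}

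{\bf 1.} In \cite{AGHH2}, parts (2)--(3) are proved for NBRW when $\ell=\Theta(n)$, $3\le d(v)\le\ell^{o(1)}$, and two conditions on the moments of $\log(D-1)$ hold. (Time is measured there in units of $\log n$ instead of $t_*$.) The bounds $3\le d(v)\le\ell^{o(1)}$ alone imply Condition~\ref{cond} and \eqref{L}. Conditions (D3) and \eqref{L} also hold whenever $\sum_vd(v)\log^2d(v)=O(n)$. This covers power laws with any exponent larger than $2$, including those with infinite variance.

\medskip\noindent
{\bf 2.} Without \eqref{L} new profiles appear, even in the static model. Fix $a>0$ and $\theta\in(0,1)$. Put a fraction $(a+o(1))/\log\ell$ of the half-edges on vertices of degree $\lfloor\ell^\theta\rfloor$, and the rest on vertices of degree $3$. If $\alpha\log^2\ell\to\beta'<\infty$, then Theorem~\ref{thm:prof} gives, for NBRW,
\[
\cD^\an(c\log\ell)=\e^{-\beta'c^2/2}\;\PP\big(c\log2+\theta\,\mathrm{Poisson}(ac)<1\big)+\oP(1)
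\]
at all continuity points $c>0$. This profile has $\lceil1/\theta\rceil$ jumps.

\medskip\noindent
{\bf 3.} The obstacle for SRW pointed out in \cite{AGHH2} is that the walk can cross a rewired edge and come back. We therefore replace the stopping time used there by the event that a rewired edge remains after all backtracking is erased. This explains the factor $\kappa$.

\medskip\noindent
{\bf 4.} The plan of bounding the density crudely at the entropic time and then using expansion comes from \cite{BLPS}. We obtain the crude bound from two walkers, without exploring large neighbourhoods, and so the maximal degree plays no role. The entropy estimates are in the spirit of \cite{KV}. No static mixing theorem is used.

\medskip\noindent
{\bf 5.} We do not treat worst-case starting points, the shape of the profile inside a jump, or vertices of degree one. Nor do we treat the case $\delta\to0$, which \cite{AGHH1} allows for NBRW under fast dynamics.

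\section{Geodesic decomposition}
\label{sec:dec}

From now on Condition~\ref{cond} holds, $\alpha\to0$ and $n$ is large. In estimates, $c$ and $C$ denote positive constants that do not depend on $n$. We write $(\cF,\cD)$ for either $(\cF^\an,\cD^\an)$ or $(\cF^\qu,\cD^\qu)$.

Both walks have doubly stochastic kernels on $H$. Hence
\begin{equation}
\label{stat}
\text{given the graph process, each $X_s$ has law $U_H$,}
\end{equation}
and the model seen from time $s$ is a copy of the model seen from time $0$. By convexity of the total variation norm, $t\mapsto\EE\,\cD(t)$ is therefore non-increasing.

Consider the multigraph on $V$ formed by the $m$ \emph{original} edges of $\eta$ and the $k$ edges created at each time $s\ge1$, all regarded as distinct. Let $\TT$ be its universal covering tree, rooted at a lift $o$ of $V_0$. Each vertex $w$ of $\TT$ carries a copy of the half-edges of its projection, and $d(w)$ denotes their number. The edges lying above $C_s$ pair these copies into a forest $\TT_s$, whose components are universal covers of components of $C_s$. The walk lifts to $(\tV_s,\tX_s)$ with $\tV_0=o$. Define
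\begin{gather*}
\rho_t=\dist(o,\tV_t),\qquad \cR_t=\{\tV_0,\dots,\tV_t\}\setminus\{\tV_t\},\\
\Sigma_t=\sum_{w\in\cR_t}(\log d(w)-\Lambda),\qquad W_t=ht+\Sigma_t .
\end{gather*}
In the annealed case, let $E_t$ be the event that the geodesic from $o$ to $\tV_t$ consists of original edges, and put $q_t=\e^{-\kappa\alpha t^2/2}$. In the quenched case, let $E_t$ be the sure event and put $q_t=1$. The relevant times are those with
\begin{equation}
\label{times}
t\to\infty,\qquad t=O(t_*),\qquad\text{and, in the annealed case, }\alpha t^2=O(1).
\end{equation}
They satisfy $\Lambda t=O(\log\ell)$, and hence $t=O(\log\ell)$.

\begin{proposition}[\bf Unmixed and mixed parts of the law]
\label{prop}
Assume \eqref{times} and fix $\vep\in(0,1)$.
\begin{itemize}
\item[\rm(a)] For every bounded Lipschitz function $\varphi$,
\[
\EE[\one_{E_t}\varphi(W_t/\log\ell)\mid\cF]=q_t\,\EE\varphi(S_t/\log\ell)+\oP(1).
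\]
\item[\rm(b)] There is an $\cF$-measurable set $B\subset H$ with $|B|\le\ell^{1-\vep/2}$ and
\[
\PP\big(E_t,\ W_t\le(1-\vep)\log\ell,\ X_t\notin B\big)=o(1).
\]
\item[\rm(c)] There is an event $M\supset E_t^c$ with $\PP(M^c,\,W_t>(1+\vep)\log\ell)=o(1)$ such that, for $u=\Theta(t^{3/4})$,
\[
\|\PP(X_{t+u}\in\cdot\,,M\mid\cF)-\PP(M\mid\cF)\,U_H\|_\TV=\oP(1).
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
First assume \eqref{times}. We have $\cD(t)\ge\PP(X_t\in B\mid\cF)-|B|/\ell$. Apply (b) with $\vep/2$, and (a) with $\one_{(-\infty,1-\vep]}\le\varphi\le\one_{(-\infty,1-\vep/2]}$. This gives $\cD(t)\ge q_t\Phi(t,1-\vep)-\oP(1)$.

For the upper bound put $t'=t-\lceil t^{3/4}\rceil$. By (c) and (a) at time $t'$,
\begin{align*}
\cD(t)&\le\PP\big(E_{t'},\,W_{t'}\le(1+\vep/3)\log\ell\mid\cF\big)+\oP(1)\\
&\le q_{t'}\Phi(t',1+2\vep/3)+\oP(1).
\end{align*}
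This suffices, because $q_{t'}=q_t+o(1)$ and $\EE|S_t-S_{t'}|=o(\log\ell)$.

For general $t$, let $t_\circ=t_*\wedge\alpha^{-1/2}$ in the annealed case and $t_\circ=t_*$ in the quenched case, so that $t_\circ\to\infty$. After passing to a subsequence, only the cases $t/t_\circ\to0$ and $t/t_\circ\to\infty$ remain. We have
\begin{equation}
\label{cheb}
\EE\frac{S_t}{\log\ell}=\frac t{t_*},\qquad
\Var\frac{S_t}{\log\ell}\le\frac t{t_*}\,\frac{\Var(\log D)}{h\log\ell}\le C\frac t{t_*}.
\end{equation}
By Chebyshev's inequality, $q_t\Phi(t,1\pm\vep)$ tends to $1$ as $t/t_\circ\to0$ and to $0$ as $t/t_\circ\to\infty$, uniformly in $n$. The result at the times $at_\circ$, with $a$ fixed and small or large, and the monotonicity of $\EE\,\cD$ show that $\cD(t)$ has the same limits in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
In case (1), $t=c\alpha^{-1/2}=o(t_*)$, so $\Phi(t,1\pm\vep)\to1$. Under \eqref{L}, \eqref{cheb} gives $S_{ct_*}/\log\ell=c+\oP(1)$. Thus (1)--(4) follow from Theorem~\ref{thm:prof}.

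If \eqref{L} fails, then by \eqref{L2} there is an $\vep>0$ with $t_*\PP(D\ge\ell^\vep)\ge\vep$ along a subsequence. Let $t=ct_*$, so that $S_t\ge\sum_{i\le\gamma t}\log D_i-C\log\ell$. The number of $i\le\gamma t$ with $D_i\ge\ell^\vep$ is binomial, with a diverging number of trials and a mean bounded away from $0$. It therefore exceeds $(C+2)/\vep$ with probability bounded away from $0$. So $\Phi(t,2)$ stays away from $1$ along the subsequence, and the upper bounds of Theorem~\ref{thm:prof} rule out (2)--(4) for $c\in(0,1)$.
\end{proof}

\section{Lifted trajectories}
\label{sec:lift}

In the presence of hubs, different vertices of $\TT$ visited by the walk may have the same projection. We show that this is unlikely for half-edges, whatever the degrees.

An \emph{exploration} starts at time $0$ from a half-edge $x_0\in H$ that is independent of the graph process. The root of the cover, placed above $v(x_0)$, is \emph{discovered}, and its copy of $x_0$ is \emph{revealed}. The exploration then makes moves of three kinds, each chosen as a function of what has been recorded so far.
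\begin{itemize}
\item \emph{Pick.} At a discovered vertex, choose a uniform half-edge, possibly excluding one given revealed half-edge. Record which revealed half-edge it is, or that it is new. A new half-edge becomes revealed, and we record whether it is \emph{marked}, meaning that it has already been cut.
\item \emph{Cross.} Follow the current edge at a revealed half-edge. If this edge of $\TT$ was not crossed before, then a vertex is discovered, its degree is recorded, and the half-edge of arrival becomes revealed.
\item \emph{Rewire.} Advance the graph process by one step, and record which revealed half-edges are cut.
\end{itemize}
In the \emph{ideal} exploration, new degrees are copies of $D$, a half-edge first picked at time $s$ is marked with probability $1-(1-\alpha)^s$, and at each rewiring every current edge containing a revealed half-edge is cut with probability $\alpha$, all independently. With no rewire moves and with $x_0$ uniform, this is an exploration of $\GW$. A \emph{collision} occurs if two revealed half-edges have the same projection.

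\begin{lemma}[\bf Exploration]
\label{lem:expl}
For an exploration with at most $N$ moves, uniformly in $x_0$, a collision has probability $O(N^4/\ell)$, and the record is within total variation distance $O(N^4/\sqrt\ell)$ of the ideal record.
\end{lemma}

\begin{proof}
We may assume $N\le\ell^{1/4}$. Call the projection of a revealed half-edge \emph{seen}. Stop at the first \emph{accident}, by which we mean one of the following:
\begin{itemize}
\item[(A1)] a pick reveals a half-edge whose projection was already seen;
\item[(A2)] two seen half-edges form a current edge that has not been crossed.
\end{itemize}
There is no collision without an accident.

Let the \emph{history} consist of the record, the projections of the revealed half-edges, the numbers $|R_{\le s}|$ up to the present time, and the absence of accidents so far. The law of the graph process is invariant under permutations of $H$. Given the history, it remains invariant under those that fix the seen half-edges. Hence a newly crossed edge arrives at a uniform unseen half-edge. Likewise, an unseen half-edge picked at time $s$ is paired to a seen one with probability $O(N/\ell)$, and is marked with probability $|R_{\le s}|/\ell+O(N/\ell)$.

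A rewiring creates an edge between two given half-edges with probability at most $1/m$, since $\alpha/(2k-1)\le1/m$ for $k\ge1$. Only picks and rewirings can cause (A2), so (A2) has probability $O(N^3/\ell)$.

For (A1), some vertex $w'$ must have the same projection as a vertex $w$ discovered earlier. At the discovery of $w'$ this has conditional probability $O(d(w)/\ell)$. A later pick at one of the two must then hit a half-edge revealed at the other, which has conditional probability at most $N^2/(d(w)-1)$. The degrees cancel, and summing over the $O(N^2)$ pairs gives $O(N^4/\ell)$.

Finally, we couple with the ideal record move by move. A new degree costs $O(N/\ell)$. A rewiring costs $O(N^2/m)$, by comparing sampling without replacement with independent trials. An original edge survives up to time $s$ with probability $(1-\alpha)^s$, and these events are pairwise negatively correlated. So $|R_{\le s}|/\ell$ has mean $1-(1-\alpha)^s$ and variance at most $1/m$, and all marks together cost $O(N^2/\sqrt m)$.
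\end{proof}

Let $\tau=\inf\{s\ge1\colon\tV_s=o\}$. On $\GW$ we use that the tree and the future of the simple random walk, seen from the current position, form a stationary sequence \cite[Theorem 3.1]{LPP1}. Return bounds of the following type are known for a fixed Galton--Watson law; see \cite{HMT} and the references there. We need them uniformly in $n$ and under the dynamics.

\begin{lemma}[\bf Returns and intersections]
\label{lem:ret}
Let $t=O(\log\ell)$, and let $X'$ be an independent copy of the walk given $\cF^\qu$. For $0\le s'\le s\le t$,
\begin{align}
\PP(\tV_s=o)+\PP(\tX_s=\tX'_{s'})&\le C\e^{-cs^{1/3}},\label{ret1}\\
\PP\big(s<\tau\le t\mid d(o)\big)&\le C\e^{-cs^{1/3}}.\label{ret2}
\end{align}
On $\GW$ the same bounds hold for all $t$.
\end{lemma}

\begin{proof}
Errors from Lemma~\ref{lem:expl} are at most a power of $t$ times $\ell^{-1/2}$. They are absorbed by the right-hand sides, so we omit them.

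The lifted NBRW never returns. For this walk $\tX_s=\tX'_{s'}$ forces $s=s'$, and then has probability $(\EE[1/(D-1)])^s\le(1-\delta/2)^s$.

For SRW let $L=\lceil s^{1/3}\rceil$. Call a vertex \emph{bare} in $\TT_j$ if all vertices within distance $L$ of it in $\TT_j$ have degree $2$. Kill the walk at step $j$ if $\tV_{j-1}$ or $\tV_j$ is bare in $\TT_j$. By stationarity, and by exploring one path of length $L$, it is killed by time $s$ with probability at most $2s(1-\delta)^L$.

A finite connected set $S$ of non-bare vertices of $\TT_j$ has edge boundary of size $|\partial S|=2+\sum_{w\in S}(d(w)-2)$. Its vertices of degree at least $3$ therefore have total degree at most $3|\partial S|$. Its other vertices form at most $3|\partial S|$ paths, each with at most $2L$ vertices. Hence $|\partial S|\ge\iota\sum_{w\in S}d(w)$ with $\iota=1/(15L)$. Cheeger's inequality \cite[Chapter 6]{LP} says that under such a bound the killed kernel has norm at most $\lambda=(1-\iota^2)^{1/2}$ on $L^2(d)$.

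Write the quenched probability of being alive at $w$ at time $s$ as $d(w)g_s(w)$. The measure $d$ is reversible for every step, so $\sum_wd(w)g_s(w)^2\le\lambda^{2s}/d(o)$. For the killed walks, the two probabilities in \eqref{ret1} are thus $d(o)g_s(o)\le\lambda^s$ and $\sum_wd(w)g_s(w)g_{s'}(w)\le\lambda^{s+s'}$. This proves \eqref{ret1}.

Summing \eqref{ret1} gives \eqref{ret2} without the conditioning. The conditioning can be added because $\tau$ is independent of $d(o)$ in the ideal exploration.
\end{proof}

\section{Speed, range and entropy}
\label{sec:lln}

Apart from Lemma~\ref{lem:const}, this section concerns SRW only. Let $\e^{-\psi_t}$ be the value of $\PP(\tV_t=\cdot\mid\cF^\qu)$ at $\tV_t$.

Given $r\geq1$, put $b=\lceil t/r\rceil$ and $t_i=ir\wedge t$, and split time into the \emph{blocks} $[t_i,t_{i+1}]$, $0\le i<b$. Let $\rho^{(i)},\cR^{(i)},\Sigma^{(i)}$ be the analogues of $\rho_t,\cR_t,\Sigma_t$ for the trajectory in block $i$. The \emph{reference forest} of block $i$ is $\TT_0$ in the annealed case and $\TT_{t_i}$ in the quenched case. Let $p^{(i)}$ be the $r$-step kernel of simple random walk on this forest. A block is \emph{clean} if it has length $r$ and uses only edges of its reference forest, and \emph{dirty} otherwise. Put
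\[
\Psi=-\sum_{i\text{ clean}}\log p^{(i)}(\tV_{t_i},\tV_{t_{i+1}}),\qquad
\Xi=\sum_{i\text{ dirty}}\ \sum_{t_i\le s<t_{i+1}}\log d(\tV_s).
\]
We use the same notation on $\GW$. There $\cF^\qu$ is generated by the tree, and all blocks of length $r$ are clean.

\begin{lemma}[\bf Almost additivity]
\label{lem:add}
On $\GW$, and in the dynamic model for $t=O(\log\ell)$,
\[
\EE\Big|\rho_t-\sum_i\rho^{(i)}\Big|+\EE\Big||\cR_t|-\sum_i|\cR^{(i)}|\Big|
+\frac1\Lambda\,\EE\Big|\Sigma_t-\sum_i\Sigma^{(i)}\Big|\le Cb .
\]
Moreover, $\Psi\le\psi_t+Z$ for some $Z\ge0$ with $\EE Z\le C\Lambda b\log(r+1)$. On $\GW$ with $t=br$ we have $\Psi=\psi_t+Z$. The constant $C$ does not depend on $r$.
\end{lemma}

\begin{proof}
Call $s\in[t_i,t_{i+1})$ \emph{late} if the first return to $\tV_s$ after time $s$ occurs in $(t_{i+1},t]$. By stationarity and \eqref{ret2}, in each block
\begin{equation}
\label{late}
\EE\,\#\{\text{late }s\}\le C,\qquad \EE\sum_{s\text{ late}}\log d(\tV_s)\le C\Lambda .
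\end{equation}
If we count each vertex at its last visit, then the discrepancies for $\cR_t$ and $\Sigma_t$ come exactly from the late times.

Let $z_i$ be the median of $\tV_{t_i},\tV_{t_{i+1}},\tV_t$ in the tree. Consider a vertex on the geodesic from $z_i$ to $\tV_{t_{i+1}}$, other than $\tV_{t_{i+1}}$. It is visited in block $i$ and again afterwards, so its last visit in the block is late. Since $\sum_i\rho^{(i)}-\rho_t=2\sum_i\dist(z_i,\tV_{t_{i+1}})$, the first claim follows.

The \emph{skeleton} consists of the vertices $\tV_{t_i}$ and the list of clean blocks. Let $\e^{-Z}$ be the conditional probability of the realised skeleton given $\cF^\qu$ and $\tV_t$. Its probability given $\cF^\qu$ alone is $\e^{-\psi_t-Z}$. By the Markov property this is at most $\e^{-\Psi}$, with equality on $\GW$ when $t=br$.

Now $\EE Z$ is a conditional entropy. By the chain rule, it is at most $b\log2$ plus the sum of the entropies of $\tV_{t_{i+1}}$ given $(\cF^\qu,\tV_{t_i},\tV_t)$. Given these data, $\tV_{t_{i+1}}$ can be specified as follows. Give the distances from $z_i$ to $\tV_{t_i}$ and to $\tV_{t_{i+1}}$, with $r+1$ choices each. Then, for each successive edge from $z_i$ to $\tV_{t_{i+1}}$, give a step of the block at which it is present and the half-edge at which it starts. At a vertex $w$ there are at most $r\,d(w)$ choices. By Gibbs' inequality, the entropy is at most
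\[
2\log(r+1)+\EE\sum_{s\text{ late in block }i}\log\big(r\,d(\tV_s)\big).
\]
Now use \eqref{late} and $\Lambda\ge\log2$.
\end{proof}

Next consider a static tree. For a geodesic $w=w_0,\dots,w_j=w'$ with $j\le r$, put $g(w,w')=\prod_{i<j}1/d(w_i)$, and put $g(w,w')=0$ if $\dist(w,w')>r$. Then
\begin{equation}
\label{gsum}
\textstyle\sum_{w'}g(w,w')\le r+1 .
\end{equation}
Splitting a path at its first visits to $w_1,\dots,w_j$ gives
\begin{equation}
\label{Gamma}
p_r(w,w')=g(w,w')\,\Gamma(w,w'),\qquad
\Gamma(w,w')=\sum_{n_0+\dots+n_j=r-j}\ \prod_{i=0}^ja_i(n_i).
\end{equation}
Here $a_i(s)$ is the probability that a walk from $w_i$ is at $w_i$ at time $s$ and, if $i<j$, has not visited $w_{i+1}$. The sum has $\binom rj$ terms. Together with \eqref{gsum}, this shows that $\Gamma=\Gamma(o,\tV_r)$ satisfies
\begin{equation}
\label{Gbound}
\Gamma\le2^r,\qquad\PP(\Gamma\le\theta)\le(r+1)\theta\quad(\theta>0).
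\end{equation}

On $\GW$, the distance from $o$ has drift $1-2/d(w)$ at $w\ne o$. Also $\EE|\cR_r|=\sum_{j=1}^r\PP(\tau>j)$, and $\tau$ is independent of $d(o)$. Stationarity, Lemma~\ref{lem:ret}, and Lemma~\ref{lem:add} with $b\to\infty$ therefore give, uniformly in $n$ and $r$,
\begin{equation}
\label{means}
\begin{gathered}
\EE\rho_r=\kappa r+O(1),\qquad \gamma r\le\EE|\cR_r|\le\gamma r+C,\\
\EE\Sigma_r=0,\qquad\EE\psi_r=hr+O(\Lambda\log(r+1)).
\end{gathered}
\end{equation}
The value of the speed is due to \cite{LPP1}.

\begin{lemma}[\bf Size of the constants]
\label{lem:const}
For both walks, $\gamma\ge\delta$ and $c\Lambda\le h\le\Lambda$.
\end{lemma}

\begin{proof}
The bound $h\le\Lambda$ is clear. For NBRW, $h\ge\max\{\delta\log2,\Lambda-\log2\}$.

For SRW, $\gamma\ge\delta$ follows from $\rho_r\le|\cR_r|$ and \eqref{means}. The Varopoulos--Carne bound \cite[Chapter 13]{LP} states that
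\[
p_r(o,w)\le2\sqrt{d(w)/d(o)}\;\e^{-\dist(o,w)^2/(2r)}.
\]
With stationarity it gives $h\ge\delta^2/2$. On average at least $\gamma r$ vertices are discovered before time $r$. Whatever its degree, a newly discovered vertex is left in the direction away from $o$, and never visited again, with probability at least $\gamma/2$. In that case it contributes to $g(o,\tV_r)$. By \eqref{Gamma} and \eqref{Gbound}, $h\ge\gamma^2\Lambda/2-\log2$. The two lower bounds together give $h\ge c\Lambda$.
\end{proof}

\begin{lemma}[\bf One long block]
\label{lem:block}
Put
\[
\Theta_r=\big(\rho_r-\kappa r,\ |\cR_r|-\gamma r,\ (\psi_r-hr-\Sigma_r)/\Lambda\big)\in\mathbb R^3 .
\]
For every $\vep>0$ there are arbitrarily large $r$ such that $\limsup_n\EE|\Theta_r|\le\vep r$ in the static configuration model.
\end{lemma}

\begin{proof}
\emph{Step 1: a law of large numbers on $\GW$, uniform in $n$.}
Fix $r$. Let $f$, with $|f|\le1$, be a function of the ball of radius $r$ around $o$ and the first $r$ steps. Let $f^{(i)}$ be the same function seen from time $ir$. We claim that
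\begin{equation}
\label{var}
\Var\Big(\sum_{i<b}f^{(i)}\Big)=o(b^2)\quad\text{as }b\to\infty,\text{ uniformly in $n$ and $f$.}
\end{equation}
We use regeneration, as in \cite{LPP2}. Call a multiple $s$ of $r$ \emph{fresh} if $\rho_s>\max\{r,\rho_0,\dots,\rho_{s-1}\}$. Start an attempt at the first fresh time. It fails if the walk later leaves the subtree of descendants of its position, and then the next attempt starts at the next fresh time. At the start of an attempt this subtree is independent of $f$ and of the past. So each attempt succeeds with probability $\gamma\ge\delta$. If $\zeta$ is the start of the successful attempt, then the subtree at $\tV_\zeta$ and the walk after $\zeta$ are jointly independent of $f$.

Each step increases $\rho$ with probability at least $1/2$, so $\rho$ dominates a reflected simple random walk. From a new maximum above level $r$, a fresh time is reached within $r$ steps with probability at least $2^{-r}$. The duration of a failed attempt is controlled by \eqref{ret2}. Hence $\zeta$ is tight, uniformly in $n$. The domination also shows that $\rho_s\to\infty$ in probability, uniformly in $n$.

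Consider the first $b$ blocks after $\zeta$, and keep those that start at distance more than $r$ from $\tV_\zeta$. The sum of $f^{(i)}$ over these blocks is independent of $f$, and it differs from $\sum_{i<b}f^{(i)}$ by $o(b)$ in $L^1$. Thus $\Cov(f,\sum_{i<b}f^{(i)})=o(b)$ uniformly, and stationarity gives \eqref{var}.

\emph{Step 2: the bound on $\GW$.}
By \eqref{Gamma},
\[
\psi_r-\Sigma_r=-\log\Gamma+\Lambda|\cR_r|-\sum_w\log d(w),
\]
where $w$ runs over the vertices of $\cR_r$ that are not on the geodesic from $o$ to $\tV_r$. Each of these is left by a step towards $o$, and such a step from $w$ has probability $1/d(w)$. Since $(\log d)^2/d$ is bounded, \eqref{Gbound} gives $\sup_n\EE|\Theta_r|^2<\infty$ for fixed $r$. We may therefore apply \eqref{var} to truncations of the coordinates of $\Theta_r$. With Lemma~\ref{lem:add} and \eqref{means} we get
\[
\EE|\Theta_{br}|\le Cb\log(r+1)+o(b)\qquad(b\to\infty),
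\]
uniformly in $n$. Choose $r$ large, then $b$ large, and rename $br$ as $r$. This gives $\EE|\Theta_r|\le\vep r$ on $\GW$.

\emph{Step 3: transfer to the configuration model.}
Keep $r$ fixed. Apart from $\Gamma$, the vector $\Theta_r$ is a function of the record of the walk. From each vertex of the geodesic run $K$ auxiliary walks of length $r$. Define $\hat\Gamma$ by replacing each $a_i(s)$ in \eqref{Gamma} by its empirical frequency. By \eqref{Gbound}, on any tree and for $\theta\in(0,1)$,
\[
\EE|\log\Gamma-\log(\hat\Gamma\vee\theta)|\le(r+1)\theta+C_r/(\theta\sqrt K),
\]
where $C_r$ depends on $r$ only. With $\hat\Gamma\vee\theta$ in place of $\Gamma$, $|\Theta_r|$ is $O(\log\ell)$ and is a function of the record of an exploration with a bounded number of moves. By Lemma~\ref{lem:expl}, its means in the two models differ by $o(1)$. Let $n\to\infty$, then $K\to\infty$, then $\theta\downarrow0$.
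\end{proof}

\begin{lemma}[\bf Laws of large numbers under the dynamics]
\label{lem:lln}
Assume \eqref{times}. Then $\EE|\rho_t-\kappa t|+\EE\big||\cR_t|-\gamma t\big|=o(t)$. Moreover, there is a sequence $r=r(n)\to\infty$ with $r\le t$ for which
\[
\EE|\Psi-W_t|+\EE\,\Xi+\EE Z=o(\Lambda t).
\]
\end{lemma}

\begin{proof}
Fix $\vep$, and take $r$ from Lemma~\ref{lem:block}. Alongside a block of length $r$, run a walk on its reference forest that starts at $\tV_{t_i}$ and makes the same choices for as long as possible. By \eqref{stat}, the reference configuration and this walk have the law of the static model. Given both, the block is dirty only if one of the at most $r$ edges of this walk is cut before it is used. This has probability at most $r\alpha t$ in the annealed case and at most $r^2\alpha$ in the quenched case. Both bounds are $o(1)$.

So the law of the block, restricted to the event that it is clean, lies between $1-o(1)$ times the static law and the static law itself. Lemma~\ref{lem:block} therefore bounds the contribution of a clean block. Also, since $\EE\log d(\tV_s)=\Lambda$, subtracting the clean part gives
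\[
\EE[\log d(\tV_s);\text{ the block is dirty}]=o(\Lambda)
\]
for each $s$ in the block. A final incomplete block contributes at most $r\Lambda$. Hence $\EE\,\Xi=o(\Lambda t)$, and dirty blocks have expected total length $o(t)$.

By Lemma~\ref{lem:add}, each of
\[
\EE|\rho_t-\kappa t|,\qquad\EE\big||\cR_t|-\gamma t\big|,\qquad\EE|\Psi-W_t|/\Lambda,\qquad\EE Z/\Lambda
\]
is at most $[\vep+Cr^{-1}\log(r+1)+o(1)]\,t$. Let $\vep\downarrow0$ and $r\to\infty$ sufficiently slowly with $n$.
\end{proof}

\section{Smoothing}
\label{sec:smooth}

We now show that a density bounded by a power of $t$ becomes flat in $o(t)$ steps. Vertices of degree two prevent a uniform spectral gap, so we use a weak Poincar\'e inequality instead. For functions on $H$, the norm $\|\cdot\|$ and $\Var$ refer to $L^2(U_H)$. A \emph{vertex function} is constant on each $H(v)$, a \emph{vertex set} is a union of sets $H(v)$, and $A$ is the orthogonal projection onto vertex functions.

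\begin{lemma}[\bf Weak Poincar\'e inequality]
\label{lem:wp}
Whp, for all $\vep\in[\ell^{-1/2},1/2]$ and all vertex functions $f,g\colon H\to[0,1]$,
\[
\sqrt{\Var f}\le C\sqrt\vep+C\log(1/\vep)\,\|f\circ\eta-g\| .
\]
\end{lemma}

\begin{proof}
Let $I(a)=-a\log a-(1-a)\log(1-a)$, and note that $n=(1-\delta)m$. We begin with two first-moment bounds in the style of \cite{Bol}.

\emph{Step 1: boundaries.}
Let $a\in[\ell^{-1/2},1/2]$ and $z=\sqrt{a/(1-a)}\le1$. The number of vertex sets of size $a\ell$ is at most
\[
z^{-a\ell}\prod_v(1+z^{d(v)})\le z^{-a\ell}(1+z^2)^n\le\e^{mI(a)-\delta ma}.
\]
A given set of $2i$ half-edges is paired within itself with probability
\[
\binom mi\Big/\binom{2m}{2i}\le\binom mi^{-1}\le(m+1)\e^{-mI(i/m)}.
\]
Let $\phi=c/\log(\e/a)$, and note that $I((1-\phi)a)\ge(1-\phi)I(a)$ by concavity. Consider the event that some vertex set of size $a\ell$ has at most $\phi a\ell$ half-edges paired outside it. Summing also over the choice of these half-edges, we bound its probability by
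\[
(m+1)\exp\{m[2aI(\phi)+\phi I(a)-\delta a]\}\le(m+1)\e^{-\delta ma/2},
\]
provided $c$ is small. Now sum over the sizes, and write $L=\log(1/\vep)$. Whp, for all $\vep$ in the stated range and all vertex sets $S$ with $U_H(S)\le1/2$,
\begin{equation}
\label{iso}
U_H(S)\le\vep+CL\,U_H(S\triangle\eta(S)).
\end{equation}

\emph{Step 2: the graph is far from bipartite.}
Let $\iota>0$ be a small constant. For a given configuration, at most $2^m\e^{mI(\iota)}$ subsets of $H$ split all but at most $\iota m$ of the edges, and their sizes lie in $[(1-\iota)m,(1+\iota)m]$. By symmetry, some vertex set does so with probability at most
\[
(2m+1)\,2^{n+m}\exp\{mI(\iota)-2mI((1-\iota)/2)\}.
\]
This is $o(1)$ for small $\iota$, because $n+m=(2-\delta)m$.

\emph{Step 3: from sets to functions.}
Let $F$ be a vertex function with $|F|\le2$ and median $\mu$. Integrate \eqref{iso} over the level sets of $(F-\mu)_+^2$ and $(F-\mu)_-^2$, and apply Cauchy--Schwarz. This gives $\|F-\mu\|^2\le C\vep+CL\|F\circ\eta-F\|\,\|F-\mu\|$, and so
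\begin{equation}
\label{onesided}
\|F-\mu\|\le C\sqrt\vep+CL\|F\circ\eta-F\| .
\end{equation}
Let $\Delta=\|f\circ\eta-g\|=\|g\circ\eta-f\|$ and $G=f-g$. Then $\|G\circ\eta+G\|\le2\Delta$, and both $F=f+g$ and $F=|G|$ satisfy $\|F\circ\eta-F\|\le2\Delta$. By Step 2 applied to $\{G\ge0\}$, we have $|G|\le|G\circ\eta+G|$ on a set of measure at least $\iota$. So the median $\mu$ of $|G|$ satisfies $\sqrt\iota\,\mu\le\||G|-\mu\|+2\Delta$. By \eqref{onesided}, both $\|f-g\|$ and $\sqrt{\Var(f+g)}$ are at most $C\sqrt\vep+CL\Delta$, which proves the lemma.
\end{proof}

Let $P_\xi$ be the one-step kernel on $H$ of the walk under consideration in the configuration $\xi$, and let $|\nu|$ be the mass of a measure $\nu$.

\begin{lemma}[\bf Smoothing]
\label{lem:smooth}
Let $t\to\infty$ with $t=O(\log\ell)$. The following hold for both walks.
\begin{itemize}
\item[\rm(i)] Whp, every measure $\nu\le t^5U_H$ satisfies $\|\nu P_\eta^u-|\nu|U_H\|_\TV\le t^{-1/2}$ for all $u\ge t^{1/10}$.
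\item[\rm(ii)] Let $\alpha\ge t^{-1/4}$ and $u=\Theta(t^{3/4})$. If $\nu\le t^5U_H$ is determined by $x$ and the graph process up to time $t$, then
\[
\EE\|\nu P_{C_{t+1}}\cdots P_{C_{t+u}}-|\nu|U_H\|_\TV=o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $t^5f_s$ be the density with respect to $U_H$ after $s$ steps. Then $0\le f_s\le1$, and $\Var f_s$ is non-increasing.

(i) Put $\vep=t^{-12}$, $L=\log(1/\vep)$, $J=\lceil C_1L\rceil$ with $C_1$ a large constant, and $N=2J+2$. Let $\Delta^2=\Var f_0-\Var f_N$. We claim that whp, for every $f_0\colon H\to[0,1]$,
\begin{equation}
\label{contr}
\Var f_N\le CL^2\vep+CL^6\Delta^2 .
\end{equation}
Then every $N$ steps reduce the excess of the variance over $CL^2\vep$ by a factor $1-cL^{-6}$. After $O(L^8)$ steps the variance is $O(L^2\vep)$, and (i) follows.

For SRW, $f_1$ and $f_2=A(f_1\circ\eta)$ are vertex functions with $\|f_1\circ\eta-f_2\|\le\Delta$. So Lemma~\ref{lem:wp} gives \eqref{contr}.

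For NBRW we first show that the density is close to a vertex function. Fix $\eta$ and run the stationary walk on it, with $Y_0$ uniform on $H(V_0)\setminus\{X_0\}$. For $j\le J$ and $s\le N$, regard $(X_j,s)$ and $(Y_j,s)$ as nodes with values $f_s(X_j)$ and $f_s(Y_j)$. Link
\begin{gather*}
(X_j,s)\sim(X_{j+1},s+1),\qquad(Y_{j+1},s)\sim(Y_j,s+1),\\
(X_j,s)\sim(Y_j,s)\quad\text{if }s\ge1\text{ and }d(V_j)\ge3 .
\end{gather*}
Since $f_{s+1}(X_{j+1})=\EE[f_s(X_j)\mid X_{j+1}]$, the difference of the values across a link of the first kind has $L^2$-norm at most $\Delta$. The same holds for the second kind, because $(Y_{j+1},Y_j)$ has the law of $(X_j,X_{j+1})$. For the third kind, compare both values with $f_{s-1}(\eta(y))$, where $y$ is a uniform third half-edge at $V_j$. On the event that the link is present, this bounds the norm by $2\Delta$.

Suppose that $d(V_j)\ge3$ and $d(V_{j+1})\ge3$ for some $j<J$. Then
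\[
(X_j,s)\sim(Y_j,s)\sim(Y_{j+1},s-1)\sim(X_{j+1},s-1)\sim(X_j,s-2).
\]
For $a\in\{J+1,J+2\}$ we can therefore pass along links from $(X_0,a)$ to $(X_j,a+j)$, then to $(X_j,a-j)$ and $(Y_j,a-j)$, and finally to $(Y_0,a)$.

By Lemma~\ref{lem:expl}, the probability that no such $j$ exists, averaged over $\eta$, is at most $(1-\delta^2)^{\lfloor J/2\rfloor}+O(J^4/\sqrt\ell)\le\vep^2$. So whp in $\eta$ it is at most $\vep$. There are $O(L^2)$ links in all, and hence for both values of $a$,
\[
\|f_a-Af_a\|\le\|f_a(X_0)-f_a(Y_0)\|_{L^2}\le CL^2\Delta+\sqrt\vep .
\]
Using one more link of the first kind, we get
\[
\|(Af_{J+1})\circ\eta-Af_{J+2}\|=\|Af_{J+1}(X_0)-Af_{J+2}(X_1)\|_{L^2}\le CL^2\Delta+2\sqrt\vep .
\]
Lemma~\ref{lem:wp} now gives \eqref{contr}.

(ii) Put $g=f_s\circ C_{t+s+1}$. Then $f_{s+1}=Ag$ for SRW, and $f_{s+1}=Ag-(g-Ag)/(d-1)$ for NBRW. In both cases
\[
\Var f_s-\Var f_{s+1}\ge\frac3{8\ell}\sum_{v\colon d(v)\ge3}\frac1{d(v)}\sum_{y,y'\in H(v)}(g(y)-g(y'))^2 .
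\]
Four distinct half-edges $y,y',z,z'$ lie on at most four edges. Given the past, the next rewiring thus pairs $y$ with $z$ and $y'$ with $z'$ with probability at least $(1-o(1))\alpha^4/(2k)^2\ge\alpha^2/(2\ell^2)$. For $y\ne y'$, the conditional mean of $(g(y)-g(y'))^2$ is therefore at least $\alpha^2(\Var f_s-2/\ell)$. By (D2),
\[
\EE\Var f_{s+1}-2/\ell\le(1-c\alpha^2)(\EE\Var f_s-2/\ell).
\]
Hence $\EE\Var f_u\le2/\ell+\e^{-ct^{1/4}}=o(t^{-10})$.
\end{proof}

\section{Proof of the main proposition}
\label{sec:proof}

For SRW we use the blocks of Lemma~\ref{lem:lln}. For NBRW we have $\rho_t=|\cR_t|=t$. Moreover, Lemma~\ref{lem:expl} and Chebyshev's inequality for the bounded variables $\log(1-1/D_i)$ give, for NBRW,
\begin{equation}
\label{nbent}
\sum_{s=1}^t\log(d(V_s)-1)=W_t+\oP(\log\ell).
\end{equation}

\begin{proof}[$\rhd$ Proof of {\rm(a)}]
Run two walks $X,X'$ that are independent given $\cF^\qu$. Together they form an exploration with $O(t)$ moves, which by Lemma~\ref{lem:expl} we may take to be ideal. Let two independent i.i.d.\ sequences $(D_i)$ and $(D_i')$ supply the degrees of the vertices discovered by $X$ and by $X'$. Build $S_t$ and $S_t'$ from them as in \eqref{St}. Put $u=\lceil\sqrt t\,\rceil$. By \eqref{ret1}, whp
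\begin{equation}
\label{sep}
\tX_s\ne\tX'_{s'}\qquad\text{whenever }u\le s\vee s'\le t .
\end{equation}
A vertex other than $o$ that is visited by both walks is first entered by both from the same half-edge. Under \eqref{sep}, both therefore visit it by time $u$. So $\cR_t$ and the set of vertices discovered by $X$ differ only within $\{\tV_0,\dots,\tV_u,\tV_t\}$. These vertices contribute $O(\Lambda u)=o(\log\ell)$ to $\Sigma_t$ in $L^1$. By Lemma~\ref{lem:lln}, $X$ discovers $\gamma t+\oP(t)$ vertices. Since $\EE|\log D-\Lambda|\le2\Lambda$, it follows that
\begin{equation}
\label{WS}
W_t=S_t+\oP(\log\ell),\qquad W'_t=S'_t+\oP(\log\ell).
\end{equation}

Let $\mathcal U$ be generated by $(D_i)$, $(D_i')$ and the record without the marks. We claim that
\begin{equation}
\label{marks}
\PP(E_t\mid\mathcal U)=q_t+\oP(1),\qquad\PP(E_t\cap E_t'\mid\mathcal U)=q_t^2+\oP(1).
\end{equation}
Only the annealed case needs proof. There $\alpha tu\to0$, so whp both walks have the following properties up to time $t$:
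\begin{itemize}
\item no vertex of $\TT$ is visited at two times that are $u$ or more apart, by \eqref{ret1};
\item no half-edge used at a time $s$, as $X_s$ or $Y_s$, is cut during $(s,s+u]$;
\item all edges crossed in the first $u$ steps are original.
\end{itemize}
Assume these properties and \eqref{sep}. Let $e$ be an edge of the geodesic from $o$ to $\tV_t$ that $X$ first crosses at a step $T_e>u$, and let $z_e=\tX_{T_e-1}$.

We check that $z_e$ is new when $X$ picks it at time $T_e-1$. If $X$ had used it earlier, then by the first two properties it would not have been cut since, and $e$ would have been crossed before step $T_e$. By \eqref{sep}, $X'$ never departs from $z_e$. It could arrive at $z_e$ without having departed from it only along the edge from the parent vertex, and $X$ has already used that edge. Finally, $z_e$ is not at the root, by the first property.

So $z_e$ is new. It is not cut at time $T_e$, and hence $e$ is original if and only if $z_e$ is unmarked. Up to events of probability $o(1)$, the events $E_t$ and $E_t'$ thus say that two disjoint $\mathcal U$-measurable sets of half-edges carry no mark. The marks are independent of each other and of $\mathcal U$. The first set is unmarked with conditional probability $(1-\alpha)^{\sum_e(T_e-1)}$, and similarly for the second.

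Lemma~\ref{lem:lln}, applied at fixed multiples of $t$, and the bound $|\rho_{s+1}-\rho_s|\le1$ give $\max_{s\le t}|\rho_s-\kappa s|=\oP(t)$. The $j$th edge $e$ of the geodesic has $\rho_{T_e}=j$, so $T_e=j/\kappa+\oP(t)$ uniformly in $j\le\rho_t$. Hence $\sum_e(T_e-1)=\kappa t^2/2+\oP(t^2)$, which proves \eqref{marks}.

Let $\xi=\one_{E_t}\varphi(W_t/\log\ell)$, let $\xi'$ be its analogue for $X'$, and let $\bar\xi=q_t\EE\varphi(S_t/\log\ell)$. By \eqref{WS} and \eqref{marks},
\[
\EE\xi=\bar\xi+o(1),\qquad\EE\big[\EE(\xi\mid\cF^\qu)^2\big]=\EE\xi\xi'=\bar\xi^2+o(1).
\]
So $\EE(\xi\mid\cF^\qu)-\bar\xi\to0$ in $L^2$. The same then holds given $\cF^\an\subset\cF^\qu$.
\end{proof}

\begin{proof}[$\rhd$ Proof of {\rm(b)}]
It suffices to find an $\cF$-measurable measure $\mu$ on $H$, of mass at most $1$, such that
\begin{equation}
\label{code}
-\log\mu(X_t)\le W_t+\oP(\log\ell)\qquad\text{on }E_t .
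\end{equation}
We then take $B=\{y\colon\mu(y)\ge\ell^{-1+\vep/2}\}$. For NBRW, \eqref{nbent} gives \eqref{code}, with $\mu=P_\eta^t(x,\cdot)$ in the annealed case and $\mu=\PP(X_t\in\cdot\mid\cF^\qu)$ in the quenched case.

For SRW we define substochastic kernels $Q_i$ and vertices $w_i$ of $\TT$. In the quenched case, let $w_i=\tV_{t_i}$, and let $Q_i$ be the average of $p^{(i)}$ and the true quenched kernel of block $i$.

In the annealed case, let $\TT_0^o$ be the component of $o$ in $\TT_0$, which is determined by $(\eta,x)$. Let $w_i$ be the vertex of $\TT_0^o$ nearest to $\tV_{t_i}$, and on $\TT_0^o$ put
\[
Q_i=\tfrac12p^{(i)}+\tfrac1{2(r+1)}\,g .
\]
This is substochastic by \eqref{gsum}. A clean block either lies in $\TT_0^o$ or has $w_{i+1}=w_i$. In any block, each edge of the geodesic from $w_i$ to $w_{i+1}$ is crossed by the walk in that direction.

In both cases we obtain
\[
-\sum_{i<b}\log Q_i(w_i,w_{i+1})\le\Psi+\Xi+b\log(2r+2)=W_t+\oP(\log\ell),
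\]
by Lemma~\ref{lem:lln}. On $E_t$ we have $w_b=\tV_t$. Project the measure $Q_0\cdots Q_{b-1}(o,\cdot)$ to $V$, and spread the mass of each vertex evenly over its half-edges. The resulting measure $\mu$ satisfies \eqref{code}, because $\EE\log d(V_t)=\Lambda=o(\log\ell)$.
\end{proof}

\begin{proof}[$\rhd$ Proof of {\rm(c)}]
Let $\pi_t$ be the value of $\PP(\tX_t=\cdot\mid\cF^\qu)$ at $\tX_t$, and put
\[
M=M_0\cup E_t^c,\qquad M_0=\{\pi_t\le1/\ell\}.
\]
We have $-\log\pi_t\ge W_t-\oP(\log\ell)$. For NBRW this is \eqref{nbent}. For SRW it follows from $-\log\pi_t\ge\psi_t\ge\Psi-Z$ and Lemma~\ref{lem:lln}. This proves the first assertion.

Let $\nu(y)=\PP(X_t=y,\,M\mid\cF)$. We claim that
\begin{equation}
\label{L2bound}
\EE\sum_y\nu(y)^2\le Ct^4/\ell .
\end{equation}
It is enough to treat $M_0$ and $E_t^c$ separately. For $M_0$, Jensen's inequality reduces the claim to $\cF=\cF^\qu$. Let $X'$ be an independent copy of $X$ given $\cF^\qu$. By Lemma~\ref{lem:expl}, the expected sum of squares is at most
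\[
\PP(X_t=X'_t,\,M_0)\le\PP(\text{collision})+\EE[\pi_t;M_0]\le Ct^4/\ell .
\]

For $E_t^c$ we are in the annealed case. Let $(C',X')$ be an independent copy of the graph process and the walk given $(\eta,x)$. The triples $(C_{s-1},R_s,C_s)$ and $(C_s,R_s,C_{s-1})$ have the same law. Hence $C_t,\dots,C_1,\eta,C_1',\dots,C_t'$, with the corresponding cut sets, is a copy of the graph process. By \eqref{stat}, $X_t$ is independent of it.

Follow $X$ backwards from $X_t$, and then follow $X'$ forwards. The rule for passing from $Y_s$ to $X_s$ is symmetric, so this is an exploration of the concatenated process with $O(t)$ moves. On $E_t^c$, the geodesic from $\tV_0$ to $\tV_t$ contains an edge that is never available to $X'$, so the two ends of the explored path are different vertices of the cover. In that case $X_t=X'_t$ is a collision. Therefore $\PP(X_t=X'_t,\,E_t^c)\le Ct^4/\ell$, and \eqref{L2bound} is proved.

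By \eqref{L2bound}, the truncated measure $\bar\nu=\nu\wedge t^5U_H$ satisfies
\[
\EE(|\nu|-|\bar\nu|)\le\ell t^{-5}\,\EE\sum_y\nu(y)^2\le C/t .
\]
The event $M$ and the measure $\bar\nu$ depend only on what happens up to time $t$. There are three cases.
\begin{itemize}
\item In the annealed case, \eqref{stat} shows that the next $u$ steps use only original edges, except with probability at most $u\alpha(t+u)=o(1)$. So they can be coupled with steps of $P_\eta$, and Lemma~\ref{lem:smooth}(i) applies to $\bar\nu$.
\item In the quenched case with $\alpha<t^{-1/4}$, the next $\lceil t^{1/10}\rceil$ steps can be coupled with steps of $P_{C_t}$, except with probability $O(\alpha t^{1/5})=o(1)$. Apply Lemma~\ref{lem:smooth}(i) to the uniform configuration $C_t$. The remaining steps do not increase the distance.
\item In the quenched case with $\alpha\ge t^{-1/4}$, apply Lemma~\ref{lem:smooth}(ii) to $\bar\nu$.
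\end{itemize}
In each case $\PP(X_{t+u}\in\cdot\,,M\mid\cF)$ is within total variation distance $\oP(1)$ of $|\nu|U_H$, as required.
\end{proof}

\end{document}
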